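\documentclass[letterpaper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\g{\mathfrak g}
\def\u{\mathfrak u}
\def\k{\mathfrak k}
\def\l{\mathfrak l}
\def\C{\mathbb C}
\def\B{\mathbf B}
\def\E{\mathcal E}
\def\G{\mathcal G}
\def\M{\mathcal M}
\def\O{\mathcal O}
\def\V{\mathcal V}
\def\Ad{\mathrm{Ad}}
\def\SU{\mathrm{SU}}
\def\SL{\mathrm{SL}}
\def\hol{\mathrm{hol}}
\def\pr{\mathrm{pr}}
\def\Res{\mathrm{Res}\,}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Compact Symmetric Spaces, Unitary Local Systems, and Measure Rigidity for Loop Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X=U/K$ be a simply connected compact symmetric space, let $G$ be the complexification of $U$, and let $G_0$ be the dual real form. Consider the space of holomorphic $G$-bundles on a compact Riemann surface, reduced to $G_0$ along the boundary if there is one, and formally trivialized at finitely many points. Once formal coordinates are chosen at these points, polynomial loops in $U$ act on this space. It is proven that an invariant probability measure exists if and only if the coordinates converge and embed disjoint open unit discs. When they embed slightly larger disjoint discs, all invariant measures are found. The ergodic ones correspond bijectively to the flat $U$-bundles on the punctured surface with a flat reduction to $K$ along the boundary. This is a measure theoretic counterpart of the Narasimhan-Seshadri theorem. For the disc it classifies ergodic measures on the completed loop space of $G/G_0$ by the conjugacy classes of $K$.
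\end{abstract}

\section{Introduction}

Let $X=U/K$ be a simply connected compact symmetric space, with $U$ simply connected. Let $G$ be the complexification of $U$ and $G_0$ the real form dual to $X$. The ergodic $U$-invariant measures on $G/G_0$ are the orbital measures. They are indexed by a closed Weyl chamber of $K$, whose vertex gives the volume of $X$. Caine (\cite{Caine}) showed that the diagonal term in the triangular factorization of the Cartan embedding of $X$ yields a momentum map for the Evens-Lu Poisson structure. Pickrell (\cite{Pdiag}) computed the distribution of this term with the Duistermaat-Heckman theorem.

Those calculations are the finite dimensional model for a theory of invariant measures on loop spaces (cf. \cite{Ploop}). Pickrell proved that a formal completion of the loop group of $G$ carries a probability measure which is bi-invariant under polynomial loops in $U$ (\cite{Pmem}). He then constructed an invariant measure on the completed loop space of $G/G_0$ (\cite{Psym}). How such measures are characterized, and how they are related to bundles on Riemann surfaces, are two of the main themes of his list of problems \cite{Pnotes}. More recently Baverez (\cite{Bav}) constructed and characterized measures of positive level for one disc in the sphere. He proposed carrying them to higher genus as an approach to the Hecke operators of the analytic Langlands correspondence.

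Pickrell's two completions are genus zero cases of the following space. Let $\Sigma$ be a compact Riemann surface, possibly with boundary, with $n\ge1$ marked interior points and a formal coordinate at each. Let $\Gamma$ be the group of meromorphic maps $\Sigma\to G$ which are regular off the marked points and $G_0$-valued on the boundary. Set
\[
\B=G(\C((z)))^n/\Gamma .
\]
For closed $\Sigma$ this is the space of $G$-bundles with formal trivializations at the marked points (\cite{DS}). The group $L_rU$ of $n$-tuples of polynomial loops which are unitary on $|z|=r$ acts on $\B$ by Hecke modifications. Let $R\in[0,\infty]$ be the largest radius for which the formal coordinates come from disjoint embedded open discs. The main results of this paper, theorems \ref{classification} and \ref{existence}, are the following.
\begin{itemize}
\item There is an $L_rU$-invariant probability measure on $\B$ if and only if $r\le R$.
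\item For $r<R$, the ergodic invariant measures are in bijection with the compact space $\M$ of flat $U$-bundles on the punctured surface which have a flat reduction to $K$ along $\partial\Sigma$. Each invariant measure is a mixture of these in exactly one way.
\end{itemize}
No regularity is assumed of the measures or the coordinates. Thus an algebraically defined action detects the radius of univalence, and its space of ergodic measures is a unitary character variety, as in the theorem of Narasimhan and Seshadri (\cite{NS}). Each ergodic measure is the image of Pickrell's bi-invariant measure under an extended orbit map. In this respect the result has the form of Ratner's measure classification (\cite{Ratner}), although the methods are unrelated. At the endpoint $r=R$ existence is proven, but the measures are not classified.

The bijection has a deterministic precursor. By a theorem of Donaldson (\cite{Don}), a trivialization which is smooth up to the circles $|z|=r$ determines a flat unitary bundle outside them. For the sphere with two marked points this amounts to a Cartan decomposition of the loop group, as in Braverman and Kazhdan (\cite{BK}). An invariant measure, however, lives on trivializations which do not extend across these circles, so Donaldson's theorem cannot be applied there. It will be applied on circles of radius $s<r$, where invariance is lost. The main idea is that invariance on the smaller circles is restored by multiplying by an independent random holomorphic map. An exact second moment formula shows that this map tends to the identity as $s\to r$.

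Several tools are borrowed. Hyperfunction loops, their use as transition functions on a Riemann surface, and the use of root subgroups $\SU(2)$ to control Taylor coefficients are due to Pickrell (\cite{Pmem,Psym,Pnotes}). Bundles are encoded by subspaces through the Krichever map (\cite{SW}). The approximation of an arbitrary invariant measure by mixtures of orbital measures is in the spirit of the ergodic method of Olshanski and Vershik (\cite{OV}).

In section \ref{formal} it is shown that invariance forces both the coordinates and the trivializations to converge. Section \ref{holonomy} supplies a factorization lemma and the holonomy map. In section \ref{gluing} a measure is attached to each point of $\M$ and the moment formula is derived. The main theorems are proven in section \ref{main}. Section \ref{comments} discusses their scope, and section \ref{examples} specializes them to univalent functions, loop spaces of symmetric spaces, and elliptic curves.

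\section{Formal Bundles and Convergence\label{formal}}

Let $U\neq1$ be a connected and simply connected compact Lie group. Realize its complexification $G$ in $\SL(N,\C)$ with $U=G\cap\SU(N)$. Let $\theta$ be an automorphism of $U$ with $\theta^2=1$, extended holomorphically to $G$. The case $\theta=1$ is allowed. Write $\sigma(g)=g^{-*\theta}$ and let $G_0$ be the fixed group of $\sigma$. The group $K=U\cap G_0$ is connected. The Killing form of $\g$ is denoted $\langle\cdot,\cdot\rangle$, and $|x|^2=\langle x,x^*\rangle$.

Let $\Sigma$ be a compact connected Riemann surface with possibly empty boundary. Its double $\hat\Sigma$ is a closed surface with an anti-holomorphic involution $\tau$ fixing $\partial\Sigma$. If $\partial\Sigma=\emptyset$, the double has two components. A holomorphic map $\gamma$ from part of $\Sigma$ to $G$ will be called \emph{admissible} if it is continuous and $G_0$-valued along $\partial\Sigma$. It then extends to the double by $\gamma\circ\tau=\sigma\circ\gamma$.

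Fix a set $P=\{x_1,\dots,x_n\}$ of interior points, $n\geq1$. At each of them fix a formal coordinate, i.e., an isomorphism of the completed local ring with $\C[[z]]$. Let $\Gamma$ be the group of admissible maps on $\Sigma\setminus P$ which are meromorphic at $P$. Laurent expansion embeds $\Gamma$ in $G(\C((z)))^n$, and $\B$ denotes the quotient. A subset of $\B$ is measurable if its preimage is a Borel set in the Laurent coefficients.

Let $R$ be the supremum of the radii $r$ such that the formal coordinates are induced by injective holomorphic maps of $\{|z|<r\}$ into the interior of $\Sigma$ with disjoint images. If there is no such radius, set $R=0$.

From now on a loop, a series, or a map defined on an annulus means an $n$-tuple of such objects. Let $LG=G(\C[z,z^{-1}])^n$ and let $L_rU$ be the subgroup of loops which are unitary on $C_r=\{|z|=r\}$. A probability measure on $\B$ is \emph{$r$-invariant} if it is invariant under left multiplication by $L_rU$.

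Let $\E$ be the set of $\Ad(U)$-conjugates of root vectors $e$, normalized so that $e$, $e^*$, $[e,e^*]$ is a standard triple. This set spans $\g$ and is stable under multiplication by $i$. For $e\in\E$ and $m\geq0$, put
\begin{equation}\label{zeta}
\zeta=ez^{-m}-e^*z^m
\end{equation}
in one of the $n$ factors. Then $\exp(\vartheta\zeta)$ is the image of
\[
\begin{pmatrix}\cos\vartheta&z^{-m}\sin\vartheta\\-z^m\sin\vartheta&\cos\vartheta\end{pmatrix}
\]
under a root homomorphism, so it lies in $L_1U$. The elements (\ref{zeta}) span the polynomial loops in $\u$. The following facts are standard.

\begin{lemma}\label{standard}
(a) $G(\C((z)))^n=G(\C[[z]])^n\cdot L_rU$, and the two factors intersect in $U^n$.

(b) $LG$ is dense in the group of loops with absolutely convergent Fourier series on $C_r$.

(c) Each real analytic unitary loop on $C_r$ is a uniform limit of elements of $L_rU$ on some neighborhood of $C_r$.
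\end{lemma}
\begin{proof}
Part (a) is the Iwasawa decomposition (\cite{PS}, chapter 8). For (b) and (c) argue as in section 3.5 of \cite{PS}, with $r=1$. Since $U$ is simply connected, the given loop is a finite product of exponentials. Approximate the exponents by Laurent polynomials. Then apply the Lie product formula, using the generators $ez^m$ for (b) and the generators (\ref{zeta}) for (c).
\end{proof}

\begin{thm}\label{convergence}
If $\mu$ is an $r$-invariant measure, then $r\le R$, and for $\mu$-almost every $q\Gamma$ the series $q$ converges on $0<|z|<r$.
\end{thm}
\begin{proof}
Rescale the coordinates so that $r=1$. Give $\tau x_i$ the conjugate coordinate and put $\hat P=P\cup\tau P$. For a series $q$ write $\hat q=(q,q^\sigma)$, where $q^\sigma(z)=\sigma(q(\bar z))$. If $\gamma\in\Gamma$, then $\hat\gamma$ is the expansion of $\gamma$ at $\hat P$. Let $\O$ and $\Omega$ be the regular functions and one-forms on the affine curve $\hat\Sigma\setminus\hat P$. Set
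\[
\V=\g((z))^{2n},\qquad \V_j=z^j\g[[z]]^{2n},\qquad W(q)=\Ad(\hat q)(\g\otimes\O)\subset\V .
\]
The subspace $W(q)$ depends only on $q\Gamma$. By the Riemann-Roch theorem, $W(q)\to\V/\V_0$ has finite dimensional kernel and cokernel. Its index is independent of $q$, because $\det\Ad=1$.

Fix a basis of $\g$, and with it monomials in $\V$ and coefficient functionals on $\V$. Each $W(q)$ has a complement $V$ spanned by some $\V_j$ and finitely many monomials. There are only countably many such $V$. Fix one of them, a monomial $v$, and a coefficient functional $\lambda$. Let $\B^V$ be the set on which $W(q)\cap V=0$. By constancy of the index, $V$ is a complement of $W(q)$ at each point of this set. Let $\pr_q$ be the projection to $V$ along $W(q)$, and define a measurable function on $\B^V$ by
\[
\chi(q)=\lambda(\pr_q v).
\]
Write $\zeta\chi$ for its derivative along $k_\vartheta=\exp(\vartheta\zeta)$. Below, $c$ denotes constants independent of $m$ and $q$.
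\medskip

\noindent{\bf Assertion 1:} For $\zeta$ as in (\ref{zeta}) and $m\geq1$,
\[
\mu\{q\Gamma\in\B^V\colon|\zeta\chi|>m^4|\chi|\}\le cm^{-2}.
\]

Let $q\Gamma\in\B^V$. The entries of $\Ad(\hat k_\vartheta)$ have degree at most $cm$ in $z^{\pm1}$ and at most $c$ in $e^{\pm i\vartheta}$. Computing $\pr_{k_\vartheta q}v$ means solving
\begin{equation}\label{system}
v-\Ad(\hat k_\vartheta)w\in V,\qquad w\in W(q).
\end{equation}
All solutions of this system, and of its homogeneous version, lie in $W(q)\cap\V_{-cm}$. That space meets $V$ trivially, so its dimension is $O(m)$ uniformly in $q$. Thus (\ref{system}) is a finite linear system in $O(m)$ unknowns, and it has a unique solution at $\vartheta=0$. Choose a maximal minor which is non-zero at $\vartheta=0$. Off the finitely many zeros of this minor, $k_\vartheta q\Gamma\in\B^V$, and Cramer's rule gives $\chi(k_\vartheta q)=Q(e^{i\vartheta})$ with $Q$ rational of degree at most $cm$.

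If $Q\neq0$, then $|Q'/Q|\le\sum_j|e^{i\vartheta}-a_j|^{-1}$ on the unit circle, where the $a_j$ are the zeros and poles of $Q$. Hence the set of $\vartheta$ with $|Q'|>m^4|Q|$ has measure at most $cm^{-2}$. If $Q=0$, this set is empty. This bound holds on every orbit of the circle group $\{k_\vartheta\}$ which meets $\B^V$. The assertion follows from the invariance of $\mu$ and Fubini's theorem.
\medskip

\noindent{\bf Assertion 2:} Almost surely, $\omega\,\Ad(\hat q)$ converges on $0<|z|<1$ for every $\omega\in\Omega$.
\medskip

Let $e$ run through a basis of $\g$ contained in $\E$, and through $i$ times that basis. By the Borel-Cantelli lemma, almost surely $\zeta\chi=O(m^4)$ for all these $e$, all $v$ and $\lambda$, and all $V$ with $q\Gamma\in\B^V$. Differentiating (\ref{system}) gives
\[
\zeta\chi=-\lambda(\pr_q[\hat\zeta,w]),\qquad w=v-\pr_qv .
\]
These vectors $w$ span $W(q)$. Let $w'\in\Ad(\hat q)(\g\otimes\Omega)$. By the residue theorem the functional $\sum_{\hat P}\Res\langle w',\cdot\rangle$ vanishes on $W(q)$. On $V$ it is a finite combination of coefficient functionals. It is therefore a finite combination of the functionals $\lambda\circ\pr_q$, and
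\[
\sum_{\hat P}\Res\langle[w,w'],\hat\zeta\rangle=O(m^4)
\]
for all $w\in W(q)$. Suppose $\zeta$ lies in the $i$-th factor. For large $m$ the left side is $\langle\Phi_m,e\rangle+\langle\Phi'_m,\sigma e\rangle$, where $\Phi_m$ and $\Phi'_m$ are the coefficients of $z^{m-1}dz$ in $[w,w']$ at $x_i$ and $\tau x_i$. Comparing $e$ with $ie$ shows that $\Phi_m$ and $\Phi'_m$ are $O(m^4)$. Since $[\g,\g]=\g$, the brackets $[w,w']$ span $\Ad(\hat q)(\g\otimes\Omega)$. This proves the assertion.
\medskip

Fix one $q$ for which assertion 2 holds, and a form $\omega$ which vanishes identically on no component. If $a\in\O$, then $a^j\omega\,\Ad(\hat q)$ is holomorphic on the punctured unit discs for every $j\geq0$. So the expansions of $a$ are meromorphic on the unit discs and have no poles except at the centers. They define a holomorphic map $f$ from the disjoint union of $2n$ unit discs to $\hat\Sigma$. This map induces the formal coordinates, and it carries the reflection which exchanges conjugate discs to $\tau$. By assertion 2, almost surely $\Ad(\hat q)$ is holomorphic, with values in $\Ad(G)$, away from the centers and the critical points of $f$.
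\medskip

\noindent{\bf Assertion 3:} The map $f$ is injective.
\medskip

Suppose $f(z_1)=f(z_2)$ with $z_1\neq z_2$. As $f$ is open, one may assume that the common value is a regular value outside $\hat P\cup\partial\Sigma$. In particular $z_2$ is not the reflection of $z_1$. The element
\[
y=\Ad(\hat q)(z_1)\,\Ad(\hat q)(z_2)^{-1}\in\Ad(G)
\]
depends only on $q\Gamma$. Its law is invariant under $y\mapsto\Ad(\hat k(z_1))\,y\,\Ad(\hat k(z_2))^{-1}$ for $k\in L_1U$. A polynomial loop in $\u$ can take arbitrary values in $\g$ at two distinct points of the punctured open discs, by Lagrange interpolation. Since the generators (\ref{zeta}) span such loops, $k\mapsto(\hat k(z_1),\hat k(z_2))$ maps $L_1U$ onto $G\times G$. The non-compact group $\Ad(G)$ would then have finite Haar measure. This contradiction proves the assertion.
\medskip

The discs about $P$ are disjoint from their reflections, so they lie in the interior of $\Sigma$. Thus $R\geq1$. Also $f$ has no critical points, so $\Ad(q)$ converges on $0<|z|<1$. Applying lemma \ref{standard}(a) to $q^{-1}$, write $q=kp$ with $k$ polynomial and $p\in G(\C[[z]])^n$. Then $\Ad(p)$ is holomorphic on the disc, and $p$ is the Taylor series of one of its lifts to $G$.
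\end{proof}

\section{Factorization and Holonomy\label{holonomy}}

Assume from now on that $R>0$, and regard the discs $|z|<R$ as subsets of $\Sigma$. For $r<R$ set $\Sigma_r=\Sigma\setminus\{|z|<r\}$. An \emph{analytic loop} on $C_r$ is a $G$-valued map which is holomorphic near $C_r$.

\begin{lemma}\label{factor}
Let $0\le r_1<r_2\le R$ and let $q$ be a holomorphic $G$-valued map on $r_1<|z|<r_2$. Then $q=a\gamma$, where $a$ is holomorphic on $0<|z|<r_2$ and meromorphic at $0$, and $\gamma$ is admissible on $\Sigma\setminus\{|z|\le r_1\}$. The point $[q]=a\Gamma$ of $\B$ depends only on $q$. Given such a factorization and $q_j\to q$ locally uniformly, one can factor $q_j=a_j\gamma_j$ with $a_j\to a$ locally uniformly.
\end{lemma}
\begin{proof}
Choose $s\in(r_1,r_2)$. Let $\l$ be the Banach Lie algebra of $\g$-valued loops on $C_s$ with absolutely convergent Fourier series. Let $\l_+$ consist of those which extend holomorphically to the discs. Let $\l_\Sigma$ consist of those which extend holomorphically to $\Sigma_s$ with values in $\g_0$ on $\partial\Sigma$. Both are closed, the second by the maximum principle on the double.

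The negative Fourier part of $\xi\in\l$ is holomorphic outside $C_s$. Together with its reflection it defines a class in the finite dimensional space $H^1(\hat\Sigma,\O_{\hat\Sigma})\otimes\g$. If this class vanishes, average a splitting of the cocycle under the reflection. The result shows that $\xi\in\l_++\l_\Sigma$. So $\l_++\l_\Sigma$ has finite codimension, and it is closed because it is the range of a bounded operator. Finitely many loops $e_lz^{m_l}$ with $e_l\in\E$ then span a complement. The map
\[
(t,\xi,\eta)\mapsto\Big(\prod_l\exp(t_le_lz^{m_l})\Big)\exp(\xi)\exp(\eta),\qquad \xi\in\l_+,\ \eta\in\l_\Sigma,
\]
is a submersion at the origin, and its first factor is polynomial. Thus each loop near $1$ has a factorization on $C_s$ with factors near $1$. By lemma \ref{standard}(b) every loop has a factorization. The equations $a=q\gamma^{-1}$ and $\gamma=a^{-1}q$ continue the factors across $C_s$.

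If $a\gamma=a'\gamma'$, then $a^{-1}a'=\gamma\gamma'^{-1}$ belongs to $\Gamma$. For the last statement, factor $a^{-1}q_j\gamma^{-1}$, which tends to $1$.
\end{proof}

For $r\le R$ let $\B_r\subset\B$ consist of the cosets which converge on $0<|z|<r$. Let $\G_r$ be the Polish group of all holomorphic $G$-valued maps on $0<|z|<r$. The admissible maps on $\Sigma\setminus P$ form a closed subgroup of $\G_r$, by the maximum principle. Lemma \ref{factor} with $r_1=0$ identifies the quotient with $\B_r$. This makes $\B_r$ a Polish space with a continuous action of $\G_r$. It is a Borel image of the set of convergent series, so by Souslin's theorem its Borel sets are the measurable subsets of $\B$ which it contains. The inclusion $\B_r\subset\B_t$ is continuous for $t<r$.

\begin{corollary}\label{analytic}
Let $\mu$ be $r$-invariant and let $k$ be an analytic loop which is unitary on $C_r$. Then $\mu$ is invariant under $[q]\mapsto[kq]$.
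\end{corollary}
\begin{proof}
By theorem \ref{convergence}, $\mu$ is carried by $\B_r$. Choose $k_j\in L_rU$ converging to $k$ as in lemma \ref{standard}(c). Then $[k_jq]\to[kq]$ in $\B_r$ for each $q$, by lemma \ref{factor}.
\end{proof}

Let $\M$ be the space of flat $\u$-valued connection forms on $\Sigma\setminus P$ which restrict to $\k$-valued forms on $\partial\Sigma$, modulo maps to $U$ which are $K$-valued on $\partial\Sigma$. Since $K$ is connected and $U$ is simply connected, these represent all flat $U$-bundles with a flat reduction to $K$ along the boundary. If $\Sigma$ has genus $p$ and $\ell$ boundary circles, then monodromy gives
\begin{equation}\label{character}
\M\simeq(U^{2p+n-1}\times Z^\ell)/U,\qquad Z=\{(u,x)\in U\times X\colon ux=x\}.
\end{equation}
This is a compact metrizable space. A sequence converges in $\M$ exactly when suitable representatives converge smoothly on compact sets. Replacing $\Sigma\setminus P$ by $\Sigma_r$ gives the same space.

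A \emph{frame} on $\Sigma_r$ is a smooth map $\phi\colon\Sigma_r\to G$ which is locally a product $uF$. Here $F$ is admissible, and $u$ takes values in $U$, and in $K$ along $\partial\Sigma$. A unitary holomorphic map is locally constant, so $A_\phi=-du\,u^{-1}$ is globally defined. It represents a point of $\M$, and its $(0,1)$-part is $-\bar\partial\phi\,\phi^{-1}$. Call $\phi$ a frame \emph{for} the loop $g$ if $g\phi^{-1}$ is unitary on $C_r$.

The following case of Theorem 1 of \cite{Don} will be used. Let $S$ be a compact Riemann surface, each component of which has non-empty boundary. Then every smooth positive definite matrix function on $\partial S$ has a unique smooth positive definite extension $H$ to $S$ which is \emph{flat}, i.e., locally of the form $F^*F$ with $F$ holomorphic.

\begin{prop}\label{hol}
Let $r<R$. Each analytic loop $g$ on $C_r$ has a frame $\phi$, and the class $\hol_r(g)\in\M$ of $A_\phi$ is independent of $\phi$. Moreover, $\hol_r(g)=\hol_r(g')$ if and only if $g'=kg\gamma$, where $k$ is an analytic unitary loop and $\gamma$ is admissible near $\Sigma_r$.
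\end{prop}
\begin{proof}
On the double of $\Sigma_r$, let $H$ be the flat extension of $g^*g$ and its reflection. The reductive group $G$ is the stabilizer of a vector $v$ in a sum of tensor representations of $\mathrm{GL}(N,\C)$. The function
\[
\|Fv-F^{-*}v\|^2=\|Fv\|^2+\|F^{-*}v\|^2-2\|v\|^2
\]
is globally defined, subharmonic, and zero on the boundary. Hence $Hv=v$, and $H$ is $G$-valued. Uniqueness gives $H\circ\tau=\sigma\circ H$.

The map $\phi=H^{1/2}$ has the same symmetry, and locally $\phi=uF$ with $u$ valued in $U$ and $F$ holomorphic. So $A=-du\,u^{-1}$ satisfies $\tau^*A=\sigma A$, and its restriction to $\partial\Sigma$ is $\k$-valued. Normalize $u$ to be $1$ at a boundary point. Then $u$ is $K$-valued along the boundary, and $F=u^{-1}\phi$ is admissible. Thus $\phi$ is a frame for $g$.

If $\phi'$ is another frame for $g$, then $\phi'^*\phi'$ extends by reflection to a flat function on the double. It therefore equals $H$, and $\phi'\phi^{-1}$ is a gauge transformation carrying $A_\phi$ to $A_{\phi'}$.

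If $g'=kg\gamma$, then $\phi\gamma$ is a frame for $g'$ with the same connection. Conversely, if the holonomies agree, choose frames with $A_\phi=A_{\phi'}$. Then $\gamma=\phi^{-1}\phi'$ is admissible and $k=g'\gamma^{-1}g^{-1}$ is unitary on $C_r$. Schwarz reflection continues $k$ across $C_r$, and with it $\gamma$.
\end{proof}

\begin{prop}\label{continuity}
Let $r_j\to r$, where $0<r<R$.

(a) If $g_j\to g$ uniformly near $C_r$, then $\hol_{r_j}(g_j)\to\hol_r(g)$.

(b) If $\rho_j\to\rho$ in $\M$, then along a subsequence there are analytic loops with $g_j\to g$ uniformly near $C_r$, $\hol_{r_j}(g_j)=\rho_j$, and $\hol_r(g)=\rho$. In particular $\hol_r$ is onto.
\end{prop}
\begin{proof}
For (a), write the flat extensions as $H_j=F_j^*F_j$, with $F_j$ a multivalued holomorphic map to $G$ having unitary monodromy. The trace of $H_j$ is subharmonic, so the $F_j$ are uniformly bounded. Since $g_jF_j^{-1}$ is unitary on $C_{r_j}$, reflection continues $F_j$ to a fixed larger surface, with a uniform bound. By Montel's theorem and the uniqueness of flat extensions, $H_j\to H$ smoothly on $\Sigma_r$. Hence the connections converge.

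For (b), work on $S=\Sigma_{r/2}$. Consider the Banach Lie group of maps $\phi\colon S\to G$ of Sobolev class $W^{1,4}$ which are $G_0$-valued on $\partial\Sigma$. It acts on the $\g$-valued $(0,1)$-forms of class $L^4$ by $\phi\cdot\alpha=\Ad(\phi)\alpha-\bar\partial\phi\,\phi^{-1}$. The differential of the orbit map at $\alpha$ is $-\bar\partial_\alpha$.

With the additional boundary condition $\u$ on $C_{r/2}$, this operator is Fredholm, and its cokernel consists of continuous solutions of the adjoint problem (\cite{MS}, appendix C). Without that condition the image is thus closed and of finite codimension. An element of its annihilator vanishes on $C_{r/2}$, by Stokes' theorem. Such an element is holomorphic in local trivializations of $\bar\partial_\alpha$, so it is zero. The differential is therefore onto, and every orbit map is open. The space of forms is connected, so there is only one orbit.

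Choose representatives $A_j\to A$ of $\rho_j$ and $\rho$. By what was just shown, there are maps $\phi_j\to\phi$ with $A_j^{0,1}=\phi_j\cdot0$ and $A^{0,1}=\phi\cdot0$. Dividing by local parallel sections shows that these are frames, with connections $A_j$ and $A$. On the annuli $r/2<|z|<R$ write $\phi_j=u_jF_j$, with $F_j\to F$ multivalued. The monodromy of $F_j$ is left multiplication by $\exp(2\pi iy_j)$, where the $y_j\in i\u^n$ may be chosen bounded. Pass to a subsequence with $y_j\to y$. Then $g_j=(z/r_j)^{-y_j}F_j$ and $g=(z/r)^{-y}F$ are single valued and have the required properties.
\end{proof}

In particular, for $s<r\le R$ the formula $q\Gamma\mapsto\hol_s(q)$ defines a continuous map $\hol_s\colon\B_r\to\M$.

\section{Gluing\label{gluing}}

A \emph{hyperloop} on $C_r$ is a pair $h=(h_1,h_2)$ of holomorphic $G$-valued maps, defined on annuli $r-\epsilon<|z|<r$ and $r<|z|<r+\epsilon$ respectively. It is identified with $(h_1a,a^{-1}h_2)$ for each analytic loop $a$. Analytic loops act on both sides, by $kh=(kh_1,h_2)$ and $hk=(h_1,h_2k)$.

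Only one fact about invariant measures will be quoted. By Theorem 0.1 of \cite{Psym}, first proven in \cite{Pmem}, the space
\begin{equation}\label{completion}
G(\C((z)))^n\times_{LG}G(\C((z^{-1})))^n
\end{equation}
carries an $L_1U$ bi-invariant probability measure. Fix one, and call it $\nu$. Inverting the second entry identifies (\ref{completion}) with the space $\B$ for the group $G^n$ and the sphere with coordinates $z$ and $1/z$. By theorem \ref{convergence}, $\nu$ is carried by pairs which converge on $0<|z|<1$ and $1<|z|<\infty$. By corollary \ref{analytic}, the resulting random hyperloop has a law which is bi-invariant under analytic unitary loops. Dilation gives a measure $\nu_r$ with the same properties on $C_r$.

Let $r<R$, let $h$ be a hyperloop on $C_r$, and let $g$ be an analytic loop. Apply lemma \ref{factor} to $h_2g$ just outside $C_r$. This gives an analytic loop $a$ such that $a^{-1}h_2g$ extends admissibly to $\Sigma\setminus\{|z|\le r\}$. Define
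\[
h*g=[h_1a]\in\B_r .
\]
Any two such loops $a$ differ by a map which is admissible near $\Sigma_r$, so the choice does not matter. Neither does the pair representing $h$. By lemma \ref{factor}, $h*g$ depends continuously on $h_1$, $h_2$, and $g$. If $k$ is an analytic loop and $\gamma$ is admissible near $\Sigma_r$, then
\begin{equation}\label{rules}
(kh)*g=k(h*g),\qquad h*(kg\gamma)=(hk)*g .
\end{equation}

\begin{prop}\label{orbital}
If $h$ has law $\nu_r$, then the law of $h*g$ is $r$-invariant and depends only on $\rho=\hol_r(g)$. Denote it by $\mu_{r,\rho}$. As a measure on $\B_t$, it depends weakly continuously on $(r,\rho)\in(t,R)\times\M$.
\end{prop}
\begin{proof}
The first statement follows from (\ref{rules}), proposition \ref{hol}, and the bi-invariance of $\nu_r$. Let $(r_j,\rho_j)\to(r,\rho)$. It suffices to prove convergence along a subsequence, so take $g_j\to g$ from proposition \ref{continuity}(b). Given a sample $h$ of $\nu_r$, set $h^{(j)}(z)=h(rz/r_j)$. Then $h_2^{(j)}g_j\to h_2g$ on a fixed annulus outside $C_r$. Lemma \ref{factor} provides factors $a_j\to a$, and $h_1^{(j)}a_j\to h_1a$ in $\G_t$. Thus $h^{(j)}*g_j\to h*g$ in $\B_t$, almost surely.
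\end{proof}

One case can be computed, and it controls all the others. Take the group $G^n$ with $\theta=1$, and the surface $\{|z|\le r\}$ with the origin marked. Then $\Gamma=L_rU$. By lemma \ref{standard}(a), each point of $\B$ has a unique representative $b\in G(\C[[z]])^n$ with $b(0)$ positive definite. Write
\[
\Ad(b^{-1})=\sum_{j\geq0}T_jz^j ,
\]
and let $\|\cdot\|$ be the Hilbert-Schmidt norm, normalized so that $\|1\|=1$.

\begin{prop}\label{moment}
Let $t<s<r$. For every $s$-invariant measure on $G(\C((z)))^n/L_rU$,
\begin{equation}\label{momentformula}
\mathbb E\sum_{j\geq0}\|T_j\|^2t^{2j}=\left(\frac{r\,(1-t^2/r^2)}{s\,(1-t^2/s^2)}\right)^2 .
\end{equation}
\end{prop}
\begin{proof}
Rescale so that $s=1$. Fix $m\geq1$ and $e\in\E$ in one of the factors. For $c\in\C$ set
\[
\zeta_c=c\,ez^{-m}-\bar c\,e^*z^m,\qquad J(b)=\Res\langle db\,b^{-1},ez^{-m}\rangle .
\]
The $\zeta_c$ generate a compact subgroup of $L_1U$, an image of $\SU(2)$. The function $J$ is smooth along each orbit of this subgroup, since the unitary Iwasawa factor is obtained by the Gram-Schmidt process from finitely many coefficients.

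Differentiate the Iwasawa decomposition of $\exp(\vartheta\zeta_c)b$ at $\vartheta=0$. This gives $\Ad(b^{-1})\zeta_c=\xi+\eta$, where $\xi=b^{-1}\dot b$ is a power series and $\eta$ is a Laurent polynomial which is skew-Hermitian on $C_r$. Thus $\eta_j=-r^{-2j}\eta_{-j}^*$. For $1\le j\le m$, comparison of coefficients gives $\eta_{-j}=c\,T_{m-j}e$ and
\[
\xi_j=c\,T_{m+j}e+\bar c\left(r^{-2j}(T_{m-j}e)^*-\delta_{jm}T_0e^*\right).
\]
The variation of $db\,b^{-1}$ is $\Ad(b)\,d\xi$. Hence
\[
\zeta_cJ=\Res\langle d\xi,\Ad(b^{-1})ez^{-m}\rangle=\sum_{j=1}^mj\,\langle\xi_j,T_{m-j}e\rangle .
\]
Since $T_0$ preserves the Killing form, the coefficient of $\bar c$ is
\[
\tfrac12(\zeta_1J+i\,\zeta_iJ)=\sum_{j=1}^mj\,r^{-2j}|T_{m-j}e|^2-m|e|^2 .
\]
The left side has mean zero on each orbit of the compact subgroup. The sum on the right is non-negative, so invariance and Tonelli's theorem show that its expectation is $m|e|^2$.

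Now average over the $\Ad(U)$-orbit of $e$, apply Schur's lemma, and add over the simple factors. With $\beta_j=\mathbb E\|T_j\|^2$, the result is $\sum_{j=1}^mjr^{-2j}\beta_{m-j}=m$ for all $m\geq1$. Equivalently,
\[
\frac{x/r^2}{(1-x/r^2)^2}\sum_{j\geq0}\beta_jx^j=\frac{x}{(1-x)^2}.
\]
Setting $x=t^2$ gives (\ref{momentformula}).
\end{proof}

\begin{corollary}\label{small}
Let $s<r$ and let $h$ have law $\nu_s$. Then $h=(b,\kappa)$, where $b$ is holomorphic on $|z|<s$ with $b(0)$ positive definite, and $\kappa$ is holomorphic on $s<|z|<r^2/s$ and unitary on $C_r$. Fix $t$, and suppose that $t/s$ stays below a constant less than $1$. If $r/s$ stays bounded, the laws of $b$ are tight in $\G_t$. If $r/s\to1$, then $b\to1$ in probability in $\G_t$.
\end{corollary}
\begin{proof}
Form $h*1$ on the surface $\{|z|\le r\}$ with $\theta=1$, and let $b$ be its representative. The definition of $h*1$ gives $h=(b,\kappa)$ with $\kappa$ unitary on $C_r$, and reflection extends $\kappa$. The law of $b$ is $s$-invariant, so (\ref{momentformula}) applies. Use it at a radius slightly larger than $t$. Tightness follows from Montel's theorem and the properness of $\Ad\colon G\to\mathrm{End}(\g)$.

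If $r/s\to1$, the right side of (\ref{momentformula}) tends to $1$. The operator $T_0$ is positive with determinant $1$. So $\|T_0\|\geq1$, with equality only for $T_0=1$. It follows that $b(0)\to1$ and $\sum_{j\geq1}T_jz^j\to0$ uniformly on $|z|\le t$, in probability. Hence $b\to1$.
\end{proof}

\section{The Classification\label{main}}

Three things are now available. An $r$-invariant measure is carried by $\B_r$, so $\hol_s$ is a random variable for each $s<r$. There is a continuous family of $s$-invariant measures $\mu_{s,\rho}$. Finally, there is the random map $b$ of corollary \ref{small}, whose law does not involve $\Sigma$. The following identity relates them.

\begin{prop}\label{key}
Let $\mu$ be $r$-invariant and let $s<r$. Let $q\Gamma$ have law $\mu$, and let $\pi_s$ be the law of $\hol_s(q)$. If $b$ is as in corollary \ref{small} and is independent of $q\Gamma$, then the law of $[bq]\in\B_s$ is
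\[
\int_\M\mu_{s,\rho}\,d\pi_s(\rho).
\]
\end{prop}
\begin{proof}
Take $h=(b,\kappa)$ of law $\nu_s$, independent of $q\Gamma$, and regard $q$ as an analytic loop on $C_s$. The law of $h*q$ will be computed in two ways.

For fixed $q$ it is $\mu_{s,\hol_s(q)}$. Integrating over $q$ gives the displayed mixture.

Now fix $h$. On $s<|z|<r$ factor $\kappa q=q'\gamma$ as in lemma \ref{factor}. Then $h*q=[bq']$ by definition. Since $\kappa$ is an analytic unitary loop on $C_r$, corollary \ref{analytic} shows that $q'\Gamma$ has law $\mu$. So $h*q$ and $[bq]$ have the same law for each fixed $h$. Fubini's theorem finishes the proof.
\end{proof}

\begin{prop}\label{recover}
Let $r<R$ and $\rho\in\M$. Then $\hol_s\to\rho$ in $\mu_{r,\rho}$-probability as $s\uparrow r$.
\end{prop}
\begin{proof}
Choose $g$ with $\hol_r(g)=\rho$. By lemma \ref{factor}, one may assume that $g$ is holomorphic on $0<|z|<r'$ for some $r'\in(r,R)$, and meromorphic at $0$. Let $h$ have law $\nu_r$.

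In this proof write $a^*(z)=a(r^2/\bar z)^*$. The hyperloop $(h_2^*,h_1^*)$ also has a bi-invariant law. Since $\nu$ was an arbitrary bi-invariant measure, corollary \ref{small} applies to this hyperloop, with the radii $r<r^2/s$. Reflecting back gives
\[
h=(\kappa^*,b^*).
\]
Here $\kappa^*$ is holomorphic on $s^2/r<|z|<r$ and unitary on $C_s$. As $s\uparrow r$, the map $b^*$ tends to $1$ locally uniformly on $|z|>r$, in probability.

It is enough to argue along sequences $s\uparrow r$ for which this convergence is almost sure. On $r<|z|<r'$ the limit of $b^*g$ has the factorization $g\cdot1$. So lemma \ref{factor} gives $b^*g=a\gamma$ with $a\to g$ locally uniformly on $0<|z|<r'$. By definition $h*g=[\kappa^*a]$. Propositions \ref{hol} and \ref{continuity}(a) now give
\[
\hol_s(h*g)=\hol_s(\kappa^*a)=\hol_s(a)\to\hol_r(g)=\rho .\qedhere
\]
\end{proof}

Recall that the ergodic measures are the extreme points of the convex set of invariant probability measures.

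\begin{thm}\label{classification}
Let $0<r<R$. The map
\begin{equation}\label{bijection}
\pi\mapsto\int_\M\mu_{r,\rho}\,d\pi(\rho)
\end{equation}
is an affine bijection from the probability measures on $\M$ onto the $L_rU$-invariant probability measures on $\B$. Its inverse sends $\mu$ to the limit of the law of $\hol_s$ as $s\uparrow r$. The ergodic measures are exactly the $\mu_{r,\rho}$ with $\rho\in\M$, and they are mutually singular.
\end{thm}
\begin{proof}
Let $\mu$ be $r$-invariant and fix $t<r$. Since $\M$ is compact, there is a sequence $s\uparrow r$ along which $\pi_s$ converges weakly to some $\pi$. Pass to the limit in proposition \ref{key}, in the space $\B_t$. By corollary \ref{small}, $[bq]\to[q]$ in probability, so the law of $[bq]$ tends to $\mu$. By proposition \ref{orbital}, the integral of a bounded continuous function against $\mu_{s,\rho}$ converges uniformly in $\rho$. So the mixtures tend to $\int\mu_{r,\rho}\,d\pi$. Hence (\ref{bijection}) is onto.

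If $\mu=\int\mu_{r,\rho}\,d\pi$, then proposition \ref{recover} and dominated convergence show that the law of $\hol_s$ tends to $\pi$. Thus (\ref{bijection}) is injective and has the stated inverse. An affine bijection matches extreme points, and those on the left are the point masses.

Finally, let $\rho\neq\rho'$. Along a suitable sequence, $\hol_s$ converges almost surely to $\rho$ under $\mu_{r,\rho}$ and to $\rho'$ under $\mu_{r,\rho'}$. So these measures are singular.
\end{proof}

\begin{thm}\label{existence}
Let the formal coordinates be arbitrary and let $0<r<\infty$. There is an $L_rU$-invariant probability measure on $\B$ if and only if the coordinates are induced by injective holomorphic maps of $\{|z|<r\}$ into the interior of $\Sigma$ with disjoint images.
\end{thm}
\begin{proof}
The condition says that $r\le R$. It is necessary by theorem \ref{convergence}, and proposition \ref{orbital} gives existence for $r<R$. There remains the case $r=R$, in which the discs may touch and their boundaries may be arbitrarily irregular.

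Fix $t<s<R$, and choose $r_j\uparrow R$ with $r_j>s$. Let $q_j\Gamma$ have an $r_j$-invariant law $\mu_j$. Let $b_j$ be an independent map as in corollary \ref{small}, for the radii $s<r_j$. By proposition \ref{key}, the law of $[b_jq_j]$ is a mixture of the measures $\mu_{s,\rho}$. These mixtures form a weakly compact set of measures on the Polish space $\B_t$, so they are tight. The laws of the $b_j$ are tight in $\G_t$ by corollary \ref{small}. Since $[q_j]=b_j^{-1}[b_jq_j]$ and the action of $\G_t$ is continuous, the measures $\mu_j$ are tight on $\B_t$.

Let $\mu$ be a weak limit point and let $k\in L_RU$. The loop $k(Rz/r_j)$ lies in $L_{r_j}U$, so it preserves $\mu_j$. It converges to $k$ in $\G_t$. Therefore $k$ preserves $\mu$.
\end{proof}

\section{Comments\label{comments}}

A choice of bi-invariant measure $\nu$ entered the construction, and its uniqueness was not assumed. The outcome does not depend on that choice. By theorem \ref{classification}, $\mu_{r,\rho}$ is the only $r$-invariant measure under which $\hol_s\to\rho$.

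One might hope to replace the limit in theorem \ref{classification} by the value of $\hol_r$, and so deduce the classification from the orbit structure in proposition \ref{hol}. This is not possible, because the points to which that proposition applies form a null set.

\begin{prop}
If $r<r'\le R$, then $\B_{r'}$ has measure zero for every $r$-invariant measure.
\end{prop}
\begin{proof}
The set $\B_{r'}$ is invariant, so otherwise it would carry an $r$-invariant measure. For $q\Gamma\in\B_{r'}$, choose a frame $\phi$ for $q$ on $\Sigma_r$. Apply the gauge transformation $q\phi^{-1}$ to the restriction of $A_\phi$ to $C_r$. The resulting connection on $C_r$ depends only on $q\Gamma$. This gives a continuous $L_rU$-equivariant map from $\B_{r'}$ to the square integrable connections on $C_r$.

The gauge action on that space is isometric, and its orbits are unbounded. A ball containing more than half of the mass would thus have a disjoint translate of the same mass. This is a contradiction.
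\end{proof}

At the endpoint $r=R$, proposition \ref{key} and corollary \ref{small} still apply. They show that every $R$-invariant measure is a weak limit of mixtures of the $\mu_{s,\rho}$ as $s\uparrow R$. The proof of proposition \ref{recover} does not apply, since it needs a collar outside $C_r$. Which part of $\rho$ survives in this limit is not determined here. The uniqueness conjectures stated in \cite{Psym} concern this endpoint for the disc and the sphere. They are neither used nor proven in this paper.

\section{Examples\label{examples}}

\subsection{Univalent Functions}

Let $\Sigma$ be the sphere with the origin marked. A formal coordinate is a formal series $f=a_1z+a_2z^2+\cdots$ with $a_1\neq0$, and
\[
\B=G(\C((z)))/G(\C[1/f]).
\]
By theorem \ref{existence}, $L_1U$ preserves a probability measure on this space exactly when $f$ is the Taylor series of an injective meromorphic function on the unit disc. The space $\M$ is a point. So the measure is unique when $f$ is injective on a larger disc. For $f=z+az^2$, there is an invariant measure if and only if $|a|\le\frac12$, and it is unique if $|a|<\frac12$.

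\subsection{The Loop Space of a Symmetric Space}

Let $\Sigma$ be the closed unit disc with its usual coordinate at the origin. Then $\Gamma$ is the group of polynomial loops in $G_0$, and $\B$ is a formal completion of the loop space of $G/G_0$. The Cartan embedding $q\mapsto qq^{*\theta}$ carries it into the completed loop group, as in \cite{Psym}. Here $R=1$, and (\ref{character}) identifies $\M$ with the set of conjugacy classes of $K$.

For $x\in i\k$ the map $|z|^x=(z/|z|)^{-x}z^x$ is a frame for the constant loop $r^x$. Thus, for $r<1$, the ergodic $r$-invariant measures are the laws of $h*r^x$. Two of them agree exactly when the elements $\exp(2\pi ix)$ are conjugate in $K$. For $r>1$ there is no invariant measure. So the ergodic measures with $r\neq1$ are indexed by the cone over the conjugacy classes of $K$, with its vertex removed. This is the affine version of the Weyl chamber in the introduction.

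For $X=\C\mathrm P^1$ there is a circle of ergodic measures at each $r<1$. For the Grassmannian of $l$-planes in $\C^{l+l'}$, they are indexed by pairs of unordered lists of $l$ and $l'$ unit complex numbers with total product one.

\subsection{The Loop Group and Elliptic Curves}

For the sphere with coordinates $z$ and $1/z$, the space $\B$ is the completed loop group and $R=1$. For $r<1$ the ergodic measures are indexed by the conjugacy classes of $U$. This is a Cartan decomposition for bi-invariant measures on the completion, parallel to the decomposition of holomorphic loops in \cite{BK}.

For a closed surface of genus $p$ with one marked point, the ergodic measures are indexed by $U^{2p}/U$. As a concrete case, take $\Sigma=\C/\Lambda$ with its flat coordinate at $0$, and $U=\SU(2)$. Then
\[
\B=\SL(2,\C((z)))/\SL(2,\C[\wp,\wp']),
\]
and $2R$ is the length of a shortest non-zero vector of $\Lambda$. Invariant measures exist precisely for $r\le R$. For $r<R$, the traces of the two monodromies and of their product identify the set of ergodic measures with
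\[
\{(a,b,c)\in[-2,2]^3\colon a^2+b^2+c^2-abc\le4\}.
\]

\end{document}
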